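# The continuum noisy voter model without the dual web: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Isopi, Newman and Ravishankar constructed the scaling limit of the one-dimensional noisy voter model from the double Brownian web and described its color regions. We give an elementary proof of their main theorem. We color the rational points, take closures, and count how many Brownian paths can escape from a small square without meeting. The original statement needs one correction: its claim that every point has a color contradicts its other claims, by Baire's theorem. We prove everything else that it asserts.

## 1. Statement

In the stationary noisy voter model on $\mathbb Z$, each site copies a random neighbor at rate $1-p$ and takes a completely new color at rate $p$. Name each color by the space-time point where it was created. Fix $\lambda>0$, set $p=\lambda\delta^2$, and rescale space by $\delta$ and time by $\delta^2$. Let $\Theta_\delta(z)$ be the rescaled color of $z\in\delta\mathbb Z\times\mathbb R$.

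Throughout, $B$ is a standard Brownian motion, $\kappa=\sqrt{2\lambda}$, and $\dim$ is Hausdorff dimension.

**Theorem.** There is a translation invariant random map $\Theta$ from $\mathbb R^2$ to finite subsets of $\mathbb R^2$ with the following properties. Write $\mathcal N=\bigcup_z\Theta(z)$ and $C_m=\{z:m\in\Theta(z)\}$.

1. For fixed $(x,t)$, $\Theta(x,t)$ is a.s. a singleton. It is distributed as $(x+B(R),t-R)$, where $R$ is exponential of rate $\lambda$ and independent of $B$.
2. If $z_i^\delta\to z_i$ for $i\le n$, then $(\Theta_\delta(z_i^\delta))_{i\le n}$ converges in law to $(\Theta(z_i))_{i\le n}$. The probability that all $n$ colors agree converges to the corresponding probability for $\Theta$.
3. A.s., $\mathcal N$ is countable and dense, and every $C_m$ with $m\in\mathcal N$ is compact and perfect with empty interior.
4. A.s., $|\Theta(z)|\le3$ for all $z$, and $S=\{z:|\Theta(z)|\ge2\}$ has dimension $3/2$.
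5. $\mathbb P(\Theta(0,0)=\Theta(x,t))$ equals
$$\psi(x,t):=e^{-\lambda|t|}\,\mathbb E\,e^{-\kappa|x+B(|t|)|}.$$
In particular, $\psi(x,0)=e^{-\kappa|x|}$ and $\psi(0,t)=1-\pi^{-1/2}\int_{-\sqrt{\lambda|t|}}^{\sqrt{\lambda|t|}}e^{-v^2}dv$.
6. For fixed $t$, a.s., $|\Theta(x,t)|=1$ except on a locally finite set of $x$, where it is $2$. Each $C_m$ meets $\mathbb R\times\{t\}$ in a finite, possibly empty, union of nondegenerate closed intervals.
7. For fixed $x$, a.s., $|\Theta(x,t)|=1$ for almost every $t$, and $|\Theta(x,t)|\le2$ for every $t$. On every nonempty open segment $\{x\}\times I$, infinitely many colors occur at singleton points and infinitely many occur at doubleton points.
8. A.s., $\{z:\Theta(z)=\{m\}\}$ has positive area for every $m\in\mathcal N$.

### The correction

This is Theorem 1.1 of [4], in the arXiv version, with one change. There, (4) says that $|\Theta|$ takes only the values $1,2,3$, and (7) says that every non-singleton is a doubleton. Both wordings exclude $\Theta(z)=\emptyset$.

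**In that form the theorem is false for every map $\Theta$.** If every point had a color, (3) would cover the plane by countably many closed sets with empty interior, contradicting Baire's theorem. Likewise, if every point of a vertical line had a color, some $C_m$ would contain a segment of that line. Only the color $m$ could then occur at singleton points of the segment.

The source of the error is that [4] takes the first mark on each path from $z$, whereas at exceptional points the marks accumulate at the start of the path. Section 5 shows that our map is the map of [4], that all four cardinalities $0,1,2,3$ occur, and that the uncolored set has dimension at most $3/2$.

One may instead give each uncolored point a private color. Then (4) and (7) hold in their original wording, and (3) and (8) hold for the non-private colors.

### Previous work and what is new

The proof in [4] uses:

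- the Brownian web [1, 10, 3];
- its coupling with a dual web by reflection [9];
- the classification of its special points, with their dimensions ([10] and [4, Section 3 and Appendix]);
- a description of color regions by nested bubbles.

There are later treatments of the double web [8, 2]. Analogues of (1), (2) and (6) for more general models are proved in [7] using the Brownian net. I know of no other proof of the whole theorem, and no earlier mention of the inconsistency.

The proof below uses none of the four ingredients. Defining regions as closures replaces the bubbles. One first-moment count replaces the special-point theory. The lower bound $3/2$ comes from the Markov property, without constructing any boundary curve.

The marked paths and the computations for (5) and (8) follow [4], as does the infinite-length idea in Lemma 6. Trapping between two paths and summing over neighboring gaps are standard devices [3, 8], and arm counting is familiar from percolation.

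Besides basic facts about Brownian motion and Poisson processes, we use Donsker's theorem and the energy method [6, Chapter 4]. The latter says that a set has dimension at least $\alpha$ if it carries a nonzero finite measure $\mu$ with $\iint|z-z'|^{-\alpha}\,d\mu\,d\mu<\infty$.

## 2. Construction

**From now on we reverse time**, so that genealogies run forward. Write $t(z)$ for the time coordinate of $z$.

Let $D=\{q_1,q_2,\dots\}$ be a countable dense subset of the plane. Take Brownian motions $B_j$ started at $q_j$ and rate-$\lambda$ Poisson sets $\Pi_j\subset\mathbb R$, all independent. The path $\pi_{q_j}$ follows $B_j$, and is marked at the times in $\Pi_j$, until it meets a path of smaller index. From then on it follows that path and shares its marks. "Path" will mean one of these countably many paths.

This is the usual construction of coalescing Brownian motions ([1], [8, Section 2.2]). Paths never cross. Each finite subfamily is a Markov process whose members move independently until they meet and stay together afterwards. Given the paths, the marks form a Poisson process on the union of their graphs, with intensity $\lambda$ times the *length*
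$$A\mapsto\int\#\{x:(x,t)\in A\}\,dt.$$
In particular, the law of a marked subfamily depends only on its starting points.

Let $\theta(q)$, the *color* of $q\in D$, be the first mark on $\pi_q$. Define
$$\mathcal N=\theta(D),\qquad C_m=\overline{\{q\in D:\theta(q)=m\}},\qquad \Theta(z)=\{m\in\mathcal N:z\in C_m\}.$$
The distance from $z$ to $C_{\theta(q)}$ is a countable infimum and is continuous in $z$. This gives the measurability needed for Fubini's theorem below. The coordinates of $\theta(q)$ have no atoms, so a fixed horizontal or vertical line a.s. misses $\mathcal N$.

Two points of $D$ have the same color exactly when neither path is marked before they meet. For two paths started simultaneously at distance $y$, with meeting time $T$, this has probability $\mathbb Ee^{-2\lambda T}=e^{-\kappa y}$. If one path starts earlier, it must also be unmarked until the other starts. Hence
$$\mathbb P(\theta(q)=\theta(q'))=\psi(q'-q),\qquad 1-\psi(x,t)\le\kappa|x|+\kappa\sqrt{|t|}+\lambda|t|.\tag{2.1}$$

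**Lemma 1.** A.s., adding a fixed countable set to $D$ does not change $\Theta$, and each $C_m$ is perfect. The law of $\Theta$ is translation invariant.

*Proof.* For $z$ in the enlarged set, choose $p_n\in D\setminus\{z\}$ with $|p_n-z|<4^{-n}$. By (2.1) and Borel–Cantelli, $\theta(p_n)=\theta(z)$ eventually. So the colors and the closures are unchanged, and no point is isolated in its color class.

Comparing $D$ and $D+w$ through their union shows that $\Theta(\cdot+w)-w$ has the law of $\Theta$. ∎

We now take $D=\mathbb Q^2$, adding fixed points when convenient.

## 3. Counting arms

**Lemma 2 (trapping).** Let $x,s$ and $r,T>0$ be rational. Outside an event of probability at most $4e^{-r^2/(2T)}$, every path started in $[x-r,x+r]\times[s,s+T]$ stays in $[x-3r,x+3r]$ until time $s+T$.

*Proof.* Outside such an event, the two paths from $(x\pm2r,s)$ move less than $r$ during this time. They cannot be crossed. ∎

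Let $N(I,s,\ell)$ be the number of distinct positions at time $s+\ell$ of the paths that are in the interval $I$ at time $s$.

**Lemma 3 (coalescence).** Put $N=N(I,s,\ell)$ and $\varepsilon=|I|/\sqrt\ell$. There is an absolute constant $C$ such that
$$\mathbb E(N-1)^+\le\varepsilon,\qquad\mathbb P(N\ge3)\le C\varepsilon^3,\qquad\mathbb P(N\ge4)\le C\varepsilon^6.$$

*Proof.* Let $\Delta(y)=\prod_{i<j}(y_j-y_i)$, and let $Z$ be a standard Gaussian vector in $\mathbb R^k$. Independent Brownian motions from $y_1<\dots<y_k$ avoid each other for unit time with probability
$$F(y)=\mathbb E\,\operatorname{sgn}\Delta(y+Z).$$
Indeed, swapping the first two motions to meet, after their meeting, reverses the sign, so outcomes with a meeting cancel. This is the reflection argument of Karlin and McGregor [5]. For $k=2$ it gives $F(y)\le y_2-y_1$.

As a function on $\mathbb R^k$, $F$ is smooth and antisymmetric, so it vanishes on each hyperplane $y_i=y_j$. Dividing out these linear factors one at a time shows that $F/\Delta$ extends smoothly. Thus $|F|\le C|\Delta|$ on $[0,1]^k$.

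By scaling, assume $\ell=1$ and $I=[0,\varepsilon]$. By monotone convergence and the Markov property, it suffices to treat finitely many paths from points $x_1<\dots<x_n$ in $I$. Put $g_i=x_{i+1}-x_i$, so that $\sum g_i\le\varepsilon$. Say that gap $i$ *survives* if the paths from $x_i$ and $x_{i+1}$ do not meet within unit time. There are $N-1$ surviving gaps, which proves the first bound.

For the other bounds we may assume $\varepsilon\le1$. Let $i$ and $j$ be the first and last surviving gaps.

- If $N\ge3$, the paths from $x_i,x_{i+1},x_n$ stay apart. For a given $i$ this has probability at most $Cg_i\varepsilon^2$.
- If $N\ge4$, the paths from $x_i,x_{i+1},x_j,x_{j+1}$ stay apart. For given $i,j$ this has probability at most $Cg_ig_j\varepsilon^4$.

Summing over the indices finishes the proof. ∎

Put $h=4^{-n}$ and $r=n2^{-n}$. A *level-$n$ square* is a closed square of side $h$ centered at a point $(x,s)\in h\mathbb Z^2$. Apply Lemma 2 to its neighborhood $[x-r,x+r]\times[s-h,s+h]$. Trapping fails with probability at most $4e^{-n^2/4}$, and a bounded set meets $O(16^n)$ such squares. So a.s., in every bounded set, trapping holds for all squares of sufficiently high level.

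The following two statements therefore hold a.s., simultaneously for all choices of their parameters.

**(E) Equicontinuity.** For each $z=(x,t)$ and $\varepsilon>0$ there is $\eta>0$ such that all paths started within distance $\eta$ of $z$ stay in $(x-\varepsilon,x+\varepsilon)$ until time $t+\eta$.

**(F) Finiteness.** If a compact set lies strictly before time $u$, the paths started in it have finitely many positions at time $u$.

For (F), choose rational times $s<s+\ell<u$ later than the compact set. Lemma 2 with $r\to\infty$ shows that the positions at time $s$ are bounded. Lemma 3 gives $N([-j,j],s,\ell)<\infty$ for all integers $j\ge1$.

Say that $z$ *has $k$ arms of length $\ell$* if every neighborhood of $z$ contains $k$ points of $D$ whose paths are distinct at time $t(z)+\ell$. Let $A_k$ be the set of points with $k$ arms of some positive length. This set does not depend on the marks.

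**Lemma 4.** A.s., $A_4=\emptyset$ and $\dim A_2\le3/2$. A fixed line a.s. misses $A_3$, and a fixed point is a.s. not in $A_2$. Also, $\mathcal N\cap A_3=\emptyset$ a.s.

*Proof.* Fix a bounded set and a rational $\ell>0$. For large $n$, trapping shows that each level-$n$ square containing a point of this set with $k$ arms of length $\ell$ satisfies
$$N([x-3r,x+3r],\,s+h,\,\ell/2)\ge k.$$
Lemma 3 bounds the expected number of squares satisfying this inequality. Up to factors $O(n^6)$, the bounds are:

| Set | Number of squares | $k$ | Probability | Expected number |
|---|---|---|---|---|
| point | $1$ | 2 | $2^{-n}$ | $2^{-n}$ |
| segment | $4^n$ | 3 | $8^{-n}$ | $2^{-n}$ |
| box | $16^n$ | 4 | $64^{-n}$ | $4^{-n}$ |
| box | $16^n$ | 2 | $2^{-n}$ | $8^n=h^{-3/2}$ |

In the first three cases there are a.s. no such squares for large $n$. In the last case, for each $\alpha>3/2$, their number times $h^\alpha$ is a.s. summable over $n$. Hence $\dim A_2\le3/2$.

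Finally, $t(\theta(q))$ is independent of the paths. So the horizontal line at that time a.s. misses $A_3$. ∎

**Lemma 5.** A.s., for all $z$, each color in $\Theta(z)\setminus\{z\}$ is strictly later than $z$. If there are at least $k$ such colors, then $z\in A_k$.

*Proof.* If $m\in\Theta(z)$, paths started arbitrarily close to $z$ pass through $m$. So $t(m)\ge t(z)$, and by (E) equality forces $m=z$.

Paths with different first marks cannot meet before the earlier of those marks. So $k$ colors later than $t(z)+\ell$ give $k$ arms of length $\ell$. ∎

## 4. Proof of the theorem

### Properties (1), (5) and (8)

A.s. the origin lies outside $\mathcal N\cup A_2$, so Lemma 5 gives $\Theta(0)=\{\theta(0)\}$. By Lemma 1, $\Theta(z)=\{\theta(z)\}$ a.s. for every fixed $z$, once $z$ is added to $D$. This proves (1).

With (2.1) it also proves (5). The formula for $\psi(0,t)$ follows by completing the square, which gives $\psi(0,t)=2\,\mathbb P(B(1)>\kappa\sqrt{|t|})$.

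For (8), fix $q\in D$. If $\{z:\Theta(z)=\{\theta(q)\}\}$ is null, then $\Theta(z)\ne\Theta(q)$ almost everywhere in the disc of radius $\varepsilon$ about $q$. By Fubini, this has probability at most $\sup_{|z|\le\varepsilon}(1-\psi(z))$, which tends to $0$ with $\varepsilon$.

### Property (2)

Lattice genealogies are coalescing simple random walks with jump rate $1-p$, marked at rate $p$. So the colors $\Theta_\delta(z_j^\delta)$ arise from the construction of Section 2, with independent rescaled walks $B_j^\delta$ in place of $B_j$ and the same sets $\Pi_j$. By Donsker's theorem and Skorokhod's representation, we may assume that $B_j^\delta\to B_j$ locally uniformly.

The first meeting time of $B_i^\delta$ and $B_j^\delta$ then converges to the first meeting time $T_{ij}$ of $B_i$ and $B_j$. Indeed, $B_i-B_j$ is nonzero before $T_{ij}$ and takes both signs immediately afterwards, and the walks cannot cross without meeting. If $z_i=z_j$, the two lattice colors therefore agree with probability tending to one. So we may assume that the $z_i$ are distinct.

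A.s., the times $T_{ij}$ with $i<j$ and the points of the sets $\Pi_j$ are distinct from one another and from the starting times. Every merger happens at one of the times $T_{ij}$. Hence the order of these times determines, for each $i$, the index $j$ and the time $\tau\in\Pi_j$ such that $\theta(z_i)=(B_j(\tau),\tau)$.

For small $\delta$, the lattice color is therefore $(B_j^\delta(\tau),\tau)$ with the same $j$ and $\tau$. So the colors converge. In both models, two colors agree exactly when their times $\tau$ agree, which proves the second assertion.

### Property (3)

The set $\mathcal N$ is countable by definition, and the regions are closed and perfect.

To prove boundedness, take $(x,s)\in\mathbb Z^2$ and an integer $n\ge1$. Put $Q=[x,x+1]\times[s-1,s]$ and $I=[x-3n,x+3n]$. By Lemma 2, all paths from $Q$ stay in $I$ until time $s+1+n$, except with probability $4e^{-n/6}$.

The paths that are in $I$ at time $s$ have on average at most $1+6n$ positions at time $s+1$. Given the paths, each continuation is unmarked during $[s+1,s+1+n]$ with probability $e^{-\lambda n}$. Hence
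$$\mathbb P\big(|\theta(q)-(x,s)|>5n\text{ for some }q\in Q\cap D\big)\le4e^{-n/6}+(1+6n)e^{-\lambda n}.$$
Take $n=\lfloor|(x,s)|/10\rfloor$ and apply Borel–Cantelli over $\mathbb Z^2$. This gives $|\theta(q)|\to\infty$ as $|q|\to\infty$, so every $C_m$ is bounded.

**Lemma 6.** A.s., for every rational $x$ and every nonempty open interval $I$, some $q\in D\cap(\{x\}\times I)$ has $t(\theta(q))\in I$.

*Proof.* It suffices to treat a fixed $x$ and a fixed rational interval $I$. Fix $t\in I$ and rationals $s_n\in(t-2^{-n},t)\cap I$. A.s. the positions $\pi_{(x,s_n)}(t)$ converge to $x$ and all differ from $x$. They therefore take infinitely many values.

By Fubini, the union of the paths from $\{x\}\times I$ has infinite length within $\mathbb R\times I$. So it contains a mark there. ∎

Lemma 6 and (E) show that $\mathcal N$ is dense. Applying Lemma 6 to disjoint subintervals shows that

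> $(*)$ every open vertical segment with rational abscissa contains points of $D$ of infinitely many colors.

Each point of $D$ lies in only one region, by (1). So no region contains such a segment, and every region has empty interior.

### Property (6)

By translation invariance, take $t=0$. Count the color changes along a finite increasing sequence of rationals in $[-K,K]$. By (2.1), this count has mean at most $2K\kappa$. It cannot decrease when points are added, so its supremum is a.s. finite by monotone convergence.

Thus $x\mapsto\theta(x,0)$ is a step function on $\mathbb Q$ with locally finitely many steps. For real $x$, let $m_-$ and $m_+$ be its values immediately to the left and right of $x$. We claim that
$$\Theta(x,0)=\{m_-,m_+\}.\tag{4.1}$$
Together with the boundedness of the regions, this proves (6).

Both colors belong to $\Theta(x,0)$ by definition. Suppose that another color $m$ does too. The line misses $\mathcal N$, so by Lemma 5 the colors $m,m_-,m_+$ are all later than some $\ell>0$.

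Choose rationals $a<x<b$, arbitrarily close to $x$, with colors $m_-$ and $m_+$. By (E), a point $q$ of color $m$ close enough to $(x,0)$ has its path between $\pi_{(a,0)}$ and $\pi_{(b,0)}$. It meets neither by time $\ell$, because its color differs from theirs. So $(x,0)\in A_3$, contradicting Lemma 4.

### Property (4)

Apply Lemma 5. If $z\notin\mathcal N$, then $|\Theta(z)|\le3$ because $A_4=\emptyset$. If $z\in\mathcal N$, then $|\Theta(z)|\le1+2$ because $z\notin A_3$. Also $S\subset A_2\cup\mathcal N$, so $\dim S\le3/2$.

For the lower bound, put
$$J_t=\{x:(x,t)\in S\},\qquad\mu=\int dt\sum_{x\in J_t}\delta_{(x,t)}.$$
By (6), each $J_t$ is a.s. nonempty. So $\mu$ is a.s. a nonzero measure carried by $S$.

Fix $s<t$. Take two points at time $s$ at distance $g$, and two points at time $t$ at distance $g'$. Let $G$ be the event that the first two paths meet by time $t$ and have no mark before meeting. On $G$ their colors agree. By (2.1) and Lemma 3,
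$$\mathbb P(G^c)\le\big(\kappa+(t-s)^{-1/2}\big)g.$$
By the Markov property, $G$ is independent of the colors of the second pair. So the probability that both pairs disagree is at most $c(s,t)gg'$, where $c(s,t)=\kappa(\kappa+|t-s|^{-1/2})$.

By (4.1), the points of $J_s$ and $J_t$ in bounded open intervals $I$ and $I'$ appear as color changes along all sufficiently fine grids. Summing over pairs of grid cells and using Fatou's lemma gives
$$\mathbb E\big[\#(J_s\cap I)\,\#(J_t\cap I')\big]\le c(s,t)\,|I|\,|I'|.$$
Thus the mean counting measure of $J_s\times J_t$ is at most $c(s,t)$ times Lebesgue measure. For each box $Q$ and $0<\alpha<3/2$, it follows that
$$\mathbb E\iint_{Q\times Q}\frac{\mu(dz)\,\mu(dz')}{|z-z'|^\alpha}\le C_Q\iint_{Q\times Q}\frac{dz\,dz'}{|z-z'|^\alpha\,|t(z)-t(z')|^{1/2}}<\infty.$$
The last integral is finite because, in polar coordinates for $z-z'$, its integrand is $\rho^{1/2-\alpha}|\sin\phi|^{-1/2}$. The energy method gives $\dim S\ge3/2$ a.s.

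### Property (7)

Take $x=0$. The line misses $A_3\cup\mathcal N$, so $|\Theta|\le2$ on it. Almost every point of it is a singleton, by (1) and Fubini. By $(*)$, every open segment has singleton points of infinitely many colors.

It remains to find doubletons. Since uncolored points exist, this does not follow from the connectedness of the segment. We use the following lemma.

**Lemma 7.** Condition on the paths, and fix a sequence $p_n\to z$ with $p_n\in D$. It has a subsequence, not depending on the marks, along which $\theta(p_n)$ is a.s. eventually constant. This constant belongs to $\Theta(z)$.

*Proof.* By (F) and a diagonal argument, pass to a subsequence such that $|t(p_n)-t(z)|<2^{-n}$ and the paths from $p_n$ and $p_{n+1}$ meet by time $t(z)+2^{-n}$. Their total length before meeting is at most $4\cdot2^{-n}$. So their colors differ with probability at most $4\lambda2^{-n}$, and Borel–Cantelli applies. ∎

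For rationals $s<u$, let
$$W_{s,u}=\{v\in\mathbb Q\cap[s,u]:\pi_{(0,v)}(u)=\pi_{(0,s)}(u)\},\qquad w_{s,u}=\sup W_{s,u}.$$
These countably many sets depend only on the paths. Apply Lemma 7 to a sequence in $W_{s,u}$ tending to $w_{s,u}$, and to a rational sequence strictly decreasing to $w_{s,u}$. We find that a.s., for all $s<u$,
$$\theta(0,v),\ \theta(0,v')\in\Theta(0,w_{s,u})\quad\text{for some }v\in W_{s,u}\text{ and some rational }v'>w_{s,u}.\tag{4.2}$$

Given an open interval $I$, Lemma 6 provides a rational $s\in I$ whose color $m=\theta(0,s)=(y,\tau)$ has $\tau\in I$. Here $y\ne0$. For rational $u>\tau$ close enough to $\tau$, the set $W_{s,u}$ consists exactly of the rationals $v\ge s$ whose paths pass through $m$. To see this, note that by (E) the paths with $v$ near $\tau$ stay near $0$ until time $u$, and so away from $y$. By (F), the paths with earlier $v$ have finitely many positions at time $\tau$, and distinct positions remain distinct for a positive time.

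Apply (4.2) with these $s,u$. The color $\theta(0,v)$ has time in $[s,\tau]$, and every path through it also passes through $m$. The path from $(0,v')$ does not pass through $m$, so $\theta(0,v')\ne\theta(0,v)$.

Thus $(0,w_{s,u})$ is a doubleton point of $\{0\}\times I$, and one of its colors has time in $I$. Using disjoint subintervals gives infinitely many such colors. This completes the proof of the theorem. ∎

## 5. Complements

These statements make the correction precise. They are not used in the proof above.

**The uncolored set is a dense $G_\delta$ of dimension at most $3/2$.** The first assertion follows from (3) and Baire's theorem. By $(*)$ and translation invariance, it also holds within any fixed vertical line.

For the dimension, let $z_n$ be $z$ rounded down to $4^{-n}\mathbb Z^2$. If $\Theta(z)=\emptyset$, then $\theta(z_n)\ne\theta(z_{n-1})$ infinitely often. By (2.1), a bounded set meets on average $O(16^n2^{-n})$ grid cells of side $4^{-n}$ on which this inequality holds. For $\alpha>3/2$, the $\alpha$-th powers of the diameters of these cells, over all $n$, therefore have a.s. finite sum. The points lying in infinitely many of them have dimension at most $\alpha$. In particular, $\{z:|\Theta(z)|\ne1\}$ has dimension exactly $3/2$.

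**Points with three colors exist.** Choose integers $a<b$ whose paths from time $0$ are distinct at time $1$. Since $N([a,b],0,1)<\infty$, there are a point $q\in D$ between these paths at time $1$ and a time $u>1$ such that $\pi_q$ meets no path started at a time $\le0$ by time $u$. The set
$$H=\{p\in D:t(p)\le1,\ \pi_p(u)=\pi_q(u)\}$$
then lies between the two paths, so it is bounded.

Let $z=(x,t)$ be an earliest point of $\overline H$. Take $p\in H$ near $z$, and take $p^\pm\in D$ near $(x\pm\varepsilon,t)$ and earlier than $t$. By (E), the three paths are ordered. Since $p^\pm\notin H$, they are distinct at time $u$. As $\varepsilon$ is arbitrary, $z\in A_3$.

By Brownian scaling, the probability that some point has three arms of length $\ell=4^j$ is the same for all $j\in\mathbb Z$. Letting $j\to-\infty$ shows that it is one. Given the paths, choose such a point and apply Lemma 7 to its three approximating sequences in turn. With probability at least $1-3e^{-\lambda\ell}$, all three limiting colors occur within time $\ell$ of the point, and they are then distinct. Let $\ell\to\infty$.

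**Our map is the map of [4].** There, a web path from $z$ is a limit $\gamma$ of paths $\pi_{p_n}$ with $p_n\to z$. The colors of $z$ are the first marks after $z$ on the web paths from $z$, when such first marks exist, together with $z$ itself if it is a mark.

By (F), for each $v>t(z)$, we have $\pi_{p_n}=\gamma$ on $[v,\infty)$ for large $n$. By (E) and (F), every sequence $p_n\to z$ has a subsequence whose paths converge. So each $m\in\Theta(z)\setminus\{z\}$ is the first mark of a web path from $z$.

Conversely, let $q\in D$, let $v\ge t(q)$ be rational, and let $m$ be the next mark on $\pi_q$ after time $v$. The Markov property at time $v$ and the argument of Lemma 1 show that a.s. $m\in\Theta(\pi_q(v),v)$. Letting $v\uparrow t(m)$ gives $m\in\Theta(m)$ for every mark $m$. If $m$ is the first mark of a web path from $z$, letting $v\downarrow t(z)$ along that path gives $m\in\Theta(z)$.
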